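# Edge Universality for Graphon-based Random Graphs and Sharpness of the Lipschitz Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dense random graph sampled from a graphon of infinite rank has a growing number of outlier eigenvalues, which accumulate at the edge of the bulk. We determine the eigenvalue statistics where the two meet. For every Lipschitz graphon $W$ with values in $(0,1)$, and all sizes $n$ outside a set of density zero, a deterministic number $k_n$ of eigenvalues separate from the bulk. After an explicit centering and scaling, the next ones converge to the Airy$_1$ process. The eigenvalue $\lambda_{k_n+1}$ has Tracy–Widom fluctuations if $W(1-W)$ has constant degree function, and Gaussian fluctuations otherwise. The Lipschitz condition is sharp: for a graphon that is Hölder of every order below one, the edge converges to a point process with no largest point. Both results follow from a Baik–Ben Arous–Péché transition with infinitely many critical spikes, which we prove for matrices with a variance profile.

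## 1. Introduction

The top of the spectrum of a dense Erdős–Rényi graph consists of one outlier with Gaussian fluctuations [16], followed by a bulk whose edge obeys the Tracy–Widom law [14]. The edge marks the boundary between structure and noise, and its law underlies spectral tests for network models [24].

In this paper we study the edge for random graphs generated by a graphon $W$ [26]. Given independent uniform variables $U_1,\dots,U_n$, vertices $i$ and $j$ are joined with probability $W(U_i,U_j)$. Building on Koltchinskii and Giné [21], Chatterjee and Huang [12] found the limit law of an outlier of fixed index for Lipschitz graphons of arbitrary rank. The finite rank case was treated in [11], and the smoothness assumption is removed in [1]. When $W$ has infinite rank, no fixed index reaches the edge.

Existing edge universality theorems do not reach it either. The results in [18, 20, 25] concern centered matrices or low rank perturbations. Those in [4, 23] allow a mean of full rank, but require it to be bounded and the edge to be regular, which excludes spikes near the threshold of Baik, Ben Arous and Péché (BBP) [5]. Perturbations of growing rank were studied in [17, 28].

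For a graphon, spikes near the threshold are unavoidable. If the eigenvalues of $W$ decay like $k^{-\nu}$, then about $n^{1/(2\nu)}$ spikes exceed the threshold, and about $n^{1/(2\nu)-1/3}$ lie in the critical window around it. Thus $\nu=3/2$ is critical. The eigenvalues of a Lipschitz kernel are $o(k^{-3/2})$ with no polynomial gain, so estimates that lose a factor $n^\varepsilon$ cannot decide this case.

Our first main result, Theorem 2.1, proves edge universality for all Lipschitz graphons with values in $(0,1)$. It identifies the index of the first bulk eigenvalue and its centering. It also gives a dichotomy like that of [12], governed by the degree function of $W(1-W)$. Our second result, Theorem 2.2, finds the limit at the critical decay $k^{-3/2}$ and shows that no smaller Hölder exponent suffices.

Both follow from Theorem 2.3, in which the edge limit is indexed by a square-summable sequence of spike parameters. Finitely many parameters give the processes of Bloemendal and Virág [7]. In the complex Hermitian setting, determinantal processes with infinitely many summable parameters appear in [8, 13]. The parameters produced by graphons are not summable.

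The proof has three steps.

1. A Green function comparison [15] replaces the graph by a matrix with a GOE component of order one, in the spirit of [19]. The critical spikes then lie at a macroscopic distance from the bulk of the remaining matrix, where they can be located.
2. We diagonalize that matrix and rebuild the sum one row at a time. This is a Markov chain on Stieltjes transforms. Related constructions appear in [2, 27], and for finitely many spikes in [6, 10, 22].
3. We show that the chain is continuous in the $\ell^2$ norm of its parameters. This estimate has no logarithmic loss, and so it reaches the Lipschitz endpoint.

Section 2 states the results and Section 3 deduces them from a series of propositions. Section 4 collects preliminary results. The propositions are proved in Sections 5 and 6, using two facts on determinants from Appendix A.

### 1.1. Notations

- Eigenvalues of symmetric matrices are ordered $\lambda_1\ge\lambda_2\ge\cdots$, with $\lambda_i=+\infty$ for $i\le0$.
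- Vectors are multiplied entrywise and identified with diagonal matrices. The average of a vector, or the normalized trace of a matrix, is $\langle\cdot\rangle$.
- The norms $\|\cdot\|_1,\|\cdot\|_2$ are the $\ell^1,\ell^2$ norms of sequences and the trace and Hilbert–Schmidt norms of operators. The operator norm is $\|\cdot\|$.
- An event holds *with overwhelming probability* if it fails with probability $O(n^{-D})$ for every $D$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le n^\varepsilon Y$ with overwhelming probability for every $\varepsilon>0$.
- The upper half plane is $\mathbb H$. A GOE matrix $Z$ has off-diagonal variance $1$ and diagonal variance $2$. The Airy$_1$ process is the limit of $\big(N^{1/6}(\lambda_j(Z)-2\sqrt N)\big)_{j\ge1}$ as the dimension $N$ grows [29]. Its top point has law $\mathrm{TW}_1$.

## 2. Main Results

**Assumption 2.1.** The graphon $W:[0,1]^2\to(0,1)$ is symmetric and Hölder continuous of order $1/2$.

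Let $A_n$ be the adjacency matrix of the $W$-random graph, with zero diagonal. Let $V$ denote the kernel $W(1-W)$ and its integral operator.

**Definition 2.1.** The *edge data* of $W$ are the number $E$ and the positive continuous functions $u,b$ that solve
$$
\frac1u+Vu=E,\qquad b=u^2\,Vb,\qquad \int b=1. \tag{2.1}
$$
They exist and are unique by Lemma 3.2. We put $\psi=b/u$ and $\gamma=(\int\psi^3)^{1/3}$.

Let $\tau_a$ be the nonzero eigenvalues of the kernel $\mathsf K(x,y)=\sqrt{u(x)}\,W(x,y)\sqrt{u(y)}$, with orthonormal eigenfunctions $\phi_a$. Define
$$
\theta_a=\sqrt n\,\tau_a,\qquad \chi_a=\frac{\theta_a}{1-\theta_a},\qquad k_n=\#\{a:\theta_a>1\},
$$
$$
\mu_n=\sqrt n\,E-\int b(x)W(x,x)\,dx+\frac1{\sqrt n}\sum_a\chi_a\int\psi\phi_a^2,\qquad
L_n=\frac1{\sqrt n}\sum_{i=1}^n\Big(\psi(U_i)-\int\psi\Big).
$$
The rescaled eigenvalues are
$$
\mathcal A_n=\Big(\frac{n^{1/6}}{\gamma}\big(\lambda_{k_n+j}(A_n)-\mu_n-L_n\big)\Big)_{j\in\mathbb Z}.
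$$

In Section 3.1 we construct, for each real sequence $q\in\ell^2$, a random nonincreasing sequence $\mathcal A^q\in[-\infty,\infty]^{\mathbb Z}$. For $q=0$, the entries with $j\le0$ equal $+\infty$ and those with $j\ge1$ form the Airy$_1$ process. Convergence refers to the product topology.

**Theorem 2.1.** *Let $W$ be a Lipschitz graphon with values in $(0,1)$. There is a set $\mathcal M\subset\mathbb N$ of natural density one such that, as $n\to\infty$ in $\mathcal M$, the conditional law of $\mathcal A_n$ given $U_1,\dots,U_n$ converges in probability to the law of $\mathcal A^0$. In particular, the following hold along $\mathcal M$.*

1. *If $\int V(x,y)\,dy$ is not constant, then $\operatorname{Var}\psi(U_1)>0$ and*
$$\lambda_{k_n+1}(A_n)-\mu_n\xrightarrow{D}\mathcal N\big(0,\operatorname{Var}\psi(U_1)\big).$$
2. *If $\int V(x,y)\,dy\equiv v$, then*
$$n^{1/6}v^{-1/2}\big(\lambda_{k_n+1}(A_n)-\mu_n\big)\xrightarrow{D}\mathrm{TW}_1.$$

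**Remark 2.1.** Nothing is assumed about the rank, the multiplicities or the eigenvalue gaps of $W$. The excluded sizes are those at which the $\theta_a$ crowd around $1$. For $W\equiv p$ we recover the Erdős–Rényi result, with $k_n=1$ and $\mu_n=2\sqrt{np(1-p)}-p+O(n^{-1/2})$.

Our second result describes the critical case.

**Theorem 2.2.** *Let $W(x,y)=f(x-y)$, where $f$ is continuous, even and $1$-periodic with values in $(0,1)$, and $\hat f(k)=O(k^{-3/2})$. Suppose that the $j$-th largest of $\hat f(1),\hat f(2),\dots$ equals $C(j+o(1))^{-3/2}$ with $C>0$. Put $v=\int_0^1f(1-f)$ and $\varrho=(C^2/v)^{1/3}$.*

*Along any sequence on which the fractional part of $\varrho n^{1/3}$ tends to some $\vartheta\in(0,1)$, we have $\mathcal A_n\xrightarrow{D}\mathcal A^q$, where $q$ lists twice each of the numbers*
$$
\frac{2\varrho}{3(i-\vartheta)},\qquad i\in\mathbb Z. \tag{2.2}
$$
*Almost surely, the entries of $\mathcal A^q$ are all finite, and they are unbounded both above and below.*

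**Remark 2.2.** One example is $f(x)=\frac12-\frac14|\sin\pi x|^{1/2}$. Its coefficients are a positive multiple of $\Gamma(k-\frac14)/\Gamma(k+\frac54)=k^{-3/2}(1+O(k^{-2}))$.

**Corollary 2.1.** *There is a graphon with values in $(0,1)$, Hölder continuous of every order less than one, for which $\mathcal A_n$ does not converge to $\mathcal A^0$ along any set of positive density.*

We do not treat graphons whose eigenvalues decay more slowly than $k^{-3/2}$. We now state the matrix theorem behind these results.

**Assumption 2.2.** Let $X=P+H$ be real symmetric of size $n$, with $P$ deterministic.

1. The entries $H_{ij}$, $i\le j$, are independent, and $\mathbb E|\sqrt nH_{ij}|^p\le C_p$ for all $p$. For $i\neq j$ they have mean zero and variance $S_{ij}$. We put $d_i=\mathbb EH_{ii}$.
2. With some choice of diagonal entries, the symmetric matrix $S$ satisfies $c\le nS_{ij}\le C$ for all $i,j$.
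3. With $\Delta_{ij}^2=n\sum_k(S_{ik}-S_{jk})^2$,
$$
\lim_{r\downarrow0}\ \liminf_{n\to\infty}\ \min_i\frac1n\sum_j(r+\Delta_{ij})^{-2}=\infty. \tag{2.3}
$$

Condition (2.3) is a standard way to keep the solution of the Dyson equation bounded; see [3, Remark 1.1]. By Lemma 4.1, the system
$$
\frac1{\mathbf u}+S\mathbf u=E_n,\qquad \mathbf b=\mathbf u^2S\mathbf b,\qquad\langle\mathbf b\rangle=1 \tag{2.4}
$$
has a unique positive solution. Put $\gamma_n=\langle(\mathbf b/\mathbf u)^3\rangle^{1/3}$. When $I-P\mathbf u$ is invertible, define
$$
B=\frac{\mathbf b}{\gamma_nn^{1/3}},\quad T=(I-P\mathbf u)^{-1}P,\quad Q=B^{1/2}TB^{1/2},\quad E_*=E_n+\langle\mathbf bd\rangle+\frac{\gamma_n}{n^{2/3}}\operatorname{Tr}Q .
$$
The matrices $T$ and $Q$ are symmetric. Let $k_*$ be the number of eigenvalues of $\mathbf u^{1/2}P\mathbf u^{1/2}$ that exceed $1$.

**Theorem 2.3.** *Under Assumption 2.2, suppose that $I-P\mathbf u$ is invertible and $\|Q\|_1\le n^{1/25}$. Suppose also that the eigenvalues of $Q$, padded with zeros and suitably ordered, converge in $\ell^2$ to $q$. Then*
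$$
\Big(\frac{n^{2/3}}{\gamma_n}\big(\lambda_{k_*+j}(X)-E_*\big)\Big)_{j\in\mathbb Z}\xrightarrow{D}\mathcal A^q .
$$

There is no further condition on the norm, rank or eigenvectors of $P$. The theorem and its proof apply equally along subsequences.

## 3. Proof Outlines

### 3.1. Proof of Theorem 2.3

We encode a labelled point configuration by a harmonic extension of its counting function.

**Definition 3.1.** A *state* is a harmonic function $\Gamma$ on $\mathbb H$ with two properties. First, the analytic function $s=-(\partial_y\Gamma+\mathrm i\,\partial_x\Gamma)$ satisfies
$$
\operatorname{Im}s(\zeta)=\operatorname{Im}\zeta\,\Big(\beta+\sum_i|\alpha_i-\zeta|^{-2}\Big)
$$
for some $\beta\ge0$ and real *atoms* $\alpha_i$. Second, the boundary values of $\Gamma$ away from the atoms lie in $\pi\mathbb Z$. The state is *nondegenerate* if $\operatorname{Im}s>0$.

The boundary value drops by $\pi$ at each atom. The *labelled points* of $\Gamma$ are $\inf\{x:\Gamma(x)<\pi j\}$, $j\in\mathbb Z$.

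Locally uniform convergence of states implies vague convergence of the atoms. By reflection, it also implies convergence of the boundary values away from the limiting atoms. Hence the states form a Polish space on which the labelled points are continuous. By Montel's theorem, the sets $\{|\Gamma(\mathrm i)|+|s(\mathrm i)|\le K\}$ are compact.

Finitely many reals $\alpha_i$, together with $\sigma>0$, $x\in\mathbb R$ and $k\in\mathbb Z$, define the *finite state*
$$
\Gamma(\zeta)=\sum_i\arg(\zeta-\alpha_i)-\frac{\operatorname{Im}(\zeta+x)^2}{2\sigma^2}-\pi k,\qquad s(\zeta)=\frac{\zeta+x}{\sigma^2}+\sum_i\frac1{\alpha_i-\zeta}. \tag{3.1}
$$
Its $j$-th labelled point is the $(k+j)$-th largest atom.

Given a nondegenerate state, a real number $q$ and independent standard normals $\xi_0,\xi_i$, define
$$
g(\zeta)=s(\zeta)+\sum_i\frac{\xi_i^2-1}{\alpha_i-\zeta}+\sqrt{2\beta}\,\xi_0,\qquad
(\mathcal K_q\Gamma)(\zeta)=\Gamma(\zeta+q)+\arg\big(1+qg(\zeta+q)\big). \tag{3.2}
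$$
Here $\operatorname{Im}g>0$ and the argument lies in $(-\pi,\pi)$. Each application of $\mathcal K_q$ uses fresh normals. For a finite list $\mathbf q=(q_1,\dots,q_N)$, put
$$
\Gamma_{\sigma,\mathbf q}=\mathcal K_{q_N}\cdots\mathcal K_{q_1}\big(-\operatorname{Im}\zeta^2/(2\sigma^2)\big).
$$

**Lemma 3.1.** *(a) If all $q_j\ne0$, then $\Gamma_{\sigma,\mathbf q}$ has the law of (3.1) with $x=\sum q_j$, $k=\#\{j:q_j<0\}$, and with the eigenvalues of $\sigma Z-\sigma^2\operatorname{diag}(1/q_j)-x$ as atoms. In particular, its law does not depend on the order of $\mathbf q$.*

*(b) $\mathcal K_q\Gamma$ is a state, and its law is continuous in $(q,\Gamma)$ at every nondegenerate $\Gamma$.*

The next two propositions treat the rows that form the bulk and the rows that carry the spikes.

**Proposition 3.1.** *There is a random state $\Gamma^0$, with labelled points $\mathcal A^0$ and with $\mathbb E|s(\mathrm iy)-\sqrt{\mathrm iy}|^2\lesssim y^{-2}$, for which the following holds. If $\sigma^2\asymp n^{1/3}$ and the list $\mathbf p$ of positive numbers satisfies*
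$$
p_j\asymp n^{-1/3},\qquad\sum p_j^2=\sigma^2+O(n^{-1/7}),\qquad\sum p_j^3=1+O(n^{-1/7}), \tag{3.3}
$$
*then $\Gamma_{\sigma,\mathbf p}\xrightarrow{D}\Gamma^0$.*

**Proposition 3.2.** *For $q\in\ell^2$, the states $\mathcal K_{q_r}\cdots\mathcal K_{q_1}\Gamma^0$ converge in law as $r\to\infty$ to a state $\Gamma^q$. If $\sigma,\mathbf p$ are as in Proposition 3.1 and finite lists $\mathbf q^{(n)}$ converge to $q$ in $\ell^2$, then $\Gamma_{\sigma,(\mathbf p,\mathbf q^{(n)})}\xrightarrow{D}\Gamma^q$.*

We define $\mathcal A^q$ to be the sequence of labelled points of $\Gamma^q$.

We now connect $X$ to this chain. With $c$ from Assumption 2.2, set
$$
t=\frac c2,\quad \omega_n=E_n-t\langle\mathbf u\rangle,\quad h=\frac t{\gamma_nn^{1/3}},\quad\sigma^2=\frac{tn^{1/3}}{\gamma_n^2},\quad x_*=\frac{n^{2/3}}{\gamma_n}(E_*-\omega_n).
$$
For a symmetric matrix $Y$, let $\Gamma_Y$ be the state (3.1) with parameters $\sigma,x_*,k_*$ and atoms $n^{2/3}(\lambda_i(Y)-E_*)/\gamma_n$.

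Let $\tilde S_{ij}=S_{ij}-t/n$ and $\ell_{ij}=S_{ij}/\tilde S_{ij}\in[1,2]$. For $i<j$, let $\tilde H_{ij}$ be $\ell_{ij}H_{ij}$ multiplied by an independent Bernoulli variable of mean $\ell_{ij}^{-3}$. Let $\tilde H_{ii}$ be independent normals with mean $d_i$ and variance $\tilde S_{ii}$. With $Z$ an independent GOE matrix, put
$$
\tilde X=P+\tilde H,\qquad X^G=\tilde X+\sqrt{t/n}\,Z .
$$
The off-diagonal entries of $X$ and $X^G$ have the same first three moments. The diagonal entries have the same means.

**Proposition 3.3.** *If $\Gamma_{X^G}$ converges in law, then $\Gamma_X$ converges to the same limit.*

**Proposition 3.4.** *Let $\hat q_j=h/(\omega_n-\lambda_j(\tilde X))$. On an event of probability tending to one, these numbers are finite, exactly $k_*$ of them are negative, and $\sum\hat q_j=x_*+o(1)$. Moreover, they split into one list that satisfies (3.3) and one that converges to $q$ in $\ell^2$ after reordering.*

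*Proof of Theorem 2.3.* Condition on $\tilde X$. By orthogonal invariance, the spectrum of $n^{2/3}(X^G-\omega_n)/\gamma_n$ has the law of the spectrum of $\sigma Z-\sigma^2\operatorname{diag}(1/\hat q_j)$. By Lemma 3.1 and Proposition 3.4, $\Gamma_{X^G}$ has the law of $\Gamma_{\sigma,\hat{\mathbf q}}$ translated by $o(1)$. It converges to $\Gamma^q$ by Proposition 3.2. So does $\Gamma_X$, by Proposition 3.3. The labelled points of $\Gamma_X$ are the rescaled eigenvalues in the theorem. ∎

### 3.2. Proofs of Theorems 2.1 and 2.2

Conditionally on the $U_i$, write $A_n/\sqrt n=P+H$, where for all $i,j$
$$
P_{ij}=\frac{W(U_i,U_j)}{\sqrt n},\qquad S_{ij}=\frac{V(U_i,U_j)}n,\qquad H_{ii}=d_i=-\frac{W(U_i,U_i)}{\sqrt n}.
$$
Since $\Delta_{ij}\lesssim|U_i-U_j|^{1/2}$, Assumption 2.2 holds almost surely by the Glivenko–Cantelli theorem. It remains to express $E_*$, $k_*$ and $Q$ through $W$.

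**Lemma 3.2.** *Under Assumption 2.1, the system (2.1) has a unique positive solution. Moreover,*
$$
\mathbf u_i=u(U_i)+O_\prec(n^{-1/2}),\qquad \mathbf b_i=b(U_i)+O_\prec(n^{-1/2}),\qquad E_n=E+n^{-1/2}L_n+o_p(n^{-2/3}).
$$

**Proposition 3.5.** *Suppose that $\sum|\tau_a|\phi_a^2$ converges uniformly. Suppose that along a sequence of sizes, after reordering,*
$$
n^{-1/3}\chi\to q\ \text{ in }\ell^2,\qquad\|\chi\|_1\lesssim n^{1/3}\log n,\qquad\int\Big(\sum_a|\chi_a|\phi_a^2\Big)^2=o(n), \tag{3.4}
$$
*where either $q=0$ or $\psi$ is constant. Then, with probability tending to one, $I-P\mathbf u$ is invertible and $k_*=k_n$. The suitably ordered eigenvalues of $Q$ converge to $q$ in $\ell^2$ in probability, $\|Q\|_1=O_p(\log n)$, and*
$$
\operatorname{Tr}Q=\frac1{\gamma n^{1/3}}\sum_a\chi_a\int\psi\phi_a^2+o_p(1).
$$

Under these hypotheses, $\gamma_n=\gamma+O_\prec(n^{-1/2})$ and $\sqrt nE_*=\mu_n+L_n+o_p(n^{-1/6})$. Every subsequence has a further subsequence along which Theorem 2.3 applies almost surely. Hence the conditional law of $\mathcal A_n$ converges in probability to that of $\mathcal A^q$.

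**Lemma 3.3.** *If $W$ is Lipschitz, then $\sum|\tau_a|\phi_a^2$ converges uniformly, and (3.4) holds with $q=0$ along a set of density one.*

*Proof of Theorem 2.1.* The first assertion follows from Lemma 3.3. If $\psi$ is constant, the second equation in (2.1) gives $Vu=1/u$. The first then gives $u=2/E$, so $\int V(x,y)\,dy$ is constant. Conversely, if this integral equals $v$, then $u=v^{-1/2}$ and $b=1$ solve (2.1), so $\psi=\gamma=\sqrt v$ and $L_n=0$. This proves (2). Statement (1) follows from the central limit theorem for $L_n$. ∎

**Proposition 3.6.** *For $q$ as in (2.2), the atoms of $\Gamma^q$ are almost surely unbounded above and below.*

*Proof of Theorem 2.2.* The decay of $\hat f$ implies Assumption 2.1. Here $\psi$ is constant, the eigenfunctions are trigonometric, and the $\tau_a$ are the nonzero numbers $\hat f(k)/\sqrt v$, $k\in\mathbb Z$.

Put $\kappa=\varrho n^{1/3}$. The $j$-th largest coefficient contributes twice the value $\theta=(\kappa/(j+o(1)))^{3/2}$. For $\kappa/2\le j\le2\kappa$ this gives $|\chi|\lesssim\kappa/|j-\kappa|$. For $j=\lfloor\kappa\rfloor+i$ with $i$ fixed, it gives $n^{-1/3}\chi\to2\varrho/(3(i-\vartheta))$.

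The remaining $\chi_a$ are $O(\min(1,|\theta_a|))$, so their absolute values and their squares sum to $O(n^{1/3})$. This proves the first two conditions in (3.4). The third holds because $\phi_a^2\le2$. The last assertion is Proposition 3.6. ∎

*Proof of Corollary 2.1.* Let $\epsilon_k$ be the Rudin–Shapiro signs, for which $\sup_x|\sum_{k\le N}\epsilon_ke^{2\pi\mathrm ikx}|\lesssim\sqrt N$ [31]. By summation by parts, the $l$-th dyadic block of $\sum\epsilon_kk^{-3/2}\cos2\pi kx$ has supremum $O(2^{-l})$. So the sum is Hölder of every order below one.

The $j$-th index with $\epsilon_k=1$ is $k=2j+O(\sqrt j)$. Replace its coefficient by $(2j)^{-3/2}$. This changes the coefficients by $O(k^{-2})$, which preserves the Hölder property. A small multiple of the resulting series, plus $1/2$, satisfies the hypotheses of Theorem 2.2. Since $\varrho n^{1/3}$ is equidistributed modulo one, every set of positive density contains a sequence to which that theorem applies. ∎

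## 4. Preliminary Results on Variance Profiles

For $z\in\mathbb H$, let $m(z)\in\mathbb H^n$ be the unique solution of $-1/m=z+Sm$. Its entries are Stieltjes transforms of symmetric probability measures, and we call the union of their supports the support of $m$; see [3]. Define $\tilde m$ in the same way from $\tilde S$, which also satisfies (2.3).

**Lemma 4.1.** *(a) The solutions $m$ and $\tilde m$ are uniformly bounded. The system (2.4) has a unique positive solution. The number $E_n$ is the right end of the support of $m$, $\mathbf u=-m(E_n)$, and $\mathbf u_i,\mathbf b_i\asymp1$.*

*(b) For a constant $c_1>0$, the support of $\tilde m$ lies in $[-\omega_n+4c_1,\omega_n-4c_1]$, and*
$$
\tilde m(\omega_n)=-\mathbf u,\qquad\tilde m'(\omega_n)=\mathbf b/t,\qquad\langle\tilde m''(\omega_n)\rangle=-2\gamma_n^3/t^3 .
$$

*(c) For small $\eta>0$, $m(E_n+\mathrm i\eta)=-\mathbf u+w_0B+O(\eta)$, where $w_0$ is a scalar with $|w_0|\asymp\operatorname{Im}w_0\asymp n^{1/3}\sqrt\eta$.*

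*Proof.* (a) The imaginary part of the equation gives $\operatorname{Im}m_i\ge c|m_i|^2\langle\operatorname{Im}m\rangle$, so $\langle|m|^2\rangle\le1/c$. Hence $|1/m_i-1/m_j|\lesssim\Delta_{ij}$, and so $n^{-1}\sum_j(|m_i|^{-1}+\Delta_{ij})^{-2}\lesssim1$. By (2.3), $m$ is bounded. The same argument applies to $\tilde m$.

Let $E_n$ be the right end of the support and $\mathbf u=-m(E_n)$. Then $1/E_n\le\mathbf u_i\lesssim1$. For real $z>E_n$, the identity $m'=m^2(1+Sm')$ with $m'>0$ shows that $m^2S$ has spectral radius below one. At $E_n$ the radius equals one, since otherwise the implicit function theorem would continue $m$ as a real function across $E_n$. The normalized Perron vector $\mathbf b$ solves (2.4), and $\mathbf b_i\asymp\langle\mathbf b\rangle=1$.

For two positive solutions, (2.4) gives
$$
E^{(2)}-E^{(1)}=\Big\langle\mathbf b^{(1)}\frac{(\mathbf u^{(2)}-\mathbf u^{(1)})^2}{(\mathbf u^{(1)})^2\,\mathbf u^{(2)}}\Big\rangle\ge0. \tag{4.1}
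$$
Exchanging their roles proves uniqueness.

(b) The vector $-\mathbf u$ solves the equation for $\tilde S$ at $\omega_n$. Since $\mathbf u^2\tilde S\mathbf b\le(1-t/C)\mathbf b$, the matrix $\mathbf u^{-2}-\tilde S$ has a bounded inverse on $\ell^\infty$. So this solution continues analytically to a disc of fixed radius about $\omega_n$.

As $(\mathbf u^{-2}-\tilde S)\mathbf b=t\mathbf 1$, its derivative at $\omega_n$ is $\mathbf b/t$. It therefore has positive imaginary part in the upper half of a smaller disc, and equals $\tilde m$ there. A second differentiation gives $(\mathbf u^{-2}-\tilde S)\tilde m''=-2\mathbf b^2/(t^2\mathbf u^3)$. Pairing with $\mathbf b$ gives the last formula.

At $\omega=\omega_n-4c_1$, with $c_1$ small, the map $f\mapsto1/(\omega-\tilde Sf)$ thus has a positive fixed point. Its iterates from $0$ stay below that point and increase to the moment series of $-\tilde m(\omega)$. The series converges, which bounds the support.

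(c) The vector $\tilde m(\omega)$ solves the equation for $S$ at
$$
z=\omega-t\langle\tilde m(\omega)\rangle=E_n+\gamma_n^3t^{-2}(\omega-\omega_n)^2+O(|\omega-\omega_n|^3).
$$
Solve $z=E_n+\mathrm i\eta$ with $\omega\in\mathbb H$, and put $w_0=(\omega-\omega_n)/h$. ∎

We use three published local laws. In each, $\eta=\operatorname{Im}z$.

**(L1)** [3, Theorems 1.7 and 1.13, Corollary 1.10]. Let $H^\circ$ be a centered matrix as in Assumption 2.2 whose variance matrix, diagonal included, is $S$. With overwhelming probability $\|H^\circ\|\le E_n+o(1)$. Let $R=(H^\circ-z)^{-1}$, with $\operatorname{Re}z\ge E_n$ and $\eta\ge n^{\varepsilon-1}$. For deterministic unit vectors $x,y$ and diagonal $D$,
$$
x^\top(R-m)y\prec\sqrt{\frac{\operatorname{Im}\langle m\rangle}{n\eta}}+\frac1{n\eta},\qquad\langle D(R-m)\rangle\prec\frac{\|D\|}{n\eta}.
$$

**(L2)** [4, Theorem 2.6]. Consider a bounded deterministic $N\times N$ matrix plus a multiple of order one of $Z/\sqrt N$, with resolvent $G$. Suppose that the solution $M$ of its Dyson equation is bounded near an edge, and that the density vanishes there like a square root with coefficient of order one. Then $\operatorname{Tr}(G-M)\prec1/\eta$ near that edge, for $\eta\ge N^{\varepsilon-1}$.

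**(L3)** [9, Theorem 1.1 and Remark 1.3]. The empirical Stieltjes transform $m_N$ of $Z/\sqrt N$ satisfies $\mathbb E|m_N(z)-m_{\rm sc}(z)|^2\lesssim(N\eta)^{-2}$ at $z=2+\mathrm i\eta$, for all small $\eta>0$. Here $m_{\rm sc}$ is the Stieltjes transform of the semicircle law.

**Lemma 4.2.** *With overwhelming probability $\|\tilde H\|\le\omega_n-3c_1$. Let $\tilde R=(\tilde H-\omega)^{-1}$. For deterministic unit vectors $x,y$, simultaneously for $|\omega-\omega_n|\le c_1$,*
$$
x^\top(\tilde R-\tilde m)y\prec n^{-1/2},\qquad\langle\tilde R\rangle=\langle\tilde m\rangle-\langle d\,\tilde m'\rangle+O_\prec(n^{-1}).
$$

*Proof.* Apply (L1) to $\tilde H-d$, with resolvent $R$, on the circle $|\omega-\omega_n|=2c_1$. There $|\operatorname{Im}\tilde m|\lesssim|\operatorname{Im}\omega|$. On the arcs where $|\operatorname{Im}\omega|<n^{\varepsilon-1}$, use $\|R\|\lesssim1$ instead. Cauchy's formula gives the errors $n^{-1/2}$ and $n^{-1}$ inside the circle, also for derivatives. Finally, $\tilde R=R-RdR+O(n^{-1})$ in norm. ∎

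## 5. Proof of results from Section 3.1

If $f$ is analytic on $\mathbb H$ with $\operatorname{Im}f\ge0$, and $y=\operatorname{Im}\zeta$, the Nevanlinna representation gives
$$
|f^{(k)}(\zeta)|\le k!\,y^{-k}\operatorname{Im}f(\zeta),\qquad k\ge1. \tag{5.1}
$$
The function attached to $\mathcal K_q\Gamma$ is
$$
s_{\rm new}(\zeta)=\Big(s-\frac{qg'}{1+qg}\Big)(\zeta+q),\qquad\text{where}\quad y\Big|\frac{qg'}{1+qg}\Big|\le\min(1,2|qg|) \tag{5.2}
$$
by (5.1). In particular, $\mathcal K_q$ preserves the property $y\operatorname{Im}s(\mathrm iy)\to\infty$. So it can be iterated on finite states and on $\Gamma^0$. By independence of the $\xi_i$,
$$
\mathbb Eg=s,\qquad\big(\mathbb E|g(\zeta)-s(\zeta)|^p\big)^{1/p}\lesssim_p\big(\operatorname{Im}s(\zeta)/y\big)^{1/2}. \tag{5.3}
$$

### 5.1. Proof of Lemma 3.1

(a) Take a finite state whose atoms are the eigenvalues of $Y-x$. Border $Y$ by a column $\sigma\xi$, with $\xi$ standard normal, and by the corner entry $-\sqrt2\sigma\xi_0-\sigma^2/q$. Call the result $Y_+$. Schur's formula in an eigenbasis of $Y$ gives
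$$
\frac{\det(\zeta+x-Y_+)}{\det(\zeta+x-Y)}=\sigma^2\big(q^{-1}+g(\zeta)\big).
$$
Also $\arg(q^{-1}+g)-\pi\mathbf 1_{q<0}=\arg(1+qg)$. Hence $\mathcal K_q\Gamma$ is the finite state of $Y_+$ with parameters $x+q$ and $k+\mathbf 1_{q<0}$. Induction proves (a).

(b) Let $\Gamma_n\to\Gamma$, and let $\pm K$ not be atoms of $\Gamma$. The atoms in $[-K,K]$ converge. On compact sets of $\zeta$, the rest of $g_n-s_n$ is within $O(1/K)$ in $L^2$ of
$$
\sqrt{2\beta_n}\,\xi_0+\sum_{|\alpha_i|>K}(\xi_i^2-1)/\alpha_i .
$$
As $n\to\infty$ and then $K\to\infty$, the variance of this sum tends to $2\beta$. Its non-Gaussian terms have coefficients at most $1/K$, so it is asymptotically normal. Thus $g_n\to g$ in law, locally uniformly. Since $\operatorname{Im}g>0$, the argument in (3.2) also converges. Finite states are dense, so the computation in (a) shows that $\mathcal K_q\Gamma$ is a state. ∎

### 5.2. Proof of Proposition 3.1

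**The GOE.** Let $\mathbf p'$ consist of $N=\lfloor\sigma^6\rfloor$ copies of $\sigma/\sqrt N$. It satisfies (3.3). The atoms of $\Gamma_{\sigma,\mathbf p'}$ are the eigenvalues of $\sigma(Z-2\sqrt N)$, and
$$
s(\zeta)=\frac{\sqrt N}\sigma\Big(1+m_N\Big(2+\frac\zeta{\sigma\sqrt N}\Big)\Big)+\frac\zeta{\sigma^2}.
$$
By (L3), $s(\mathrm i)$ is tight. The top atom is tight and $\Gamma$ vanishes to its right, so $\Gamma(\mathrm i)$ is tight too.

Every limit state has labelled points $\mathcal A^0$ and satisfies $\mathbb E|s(\mathrm iy)-\sqrt{\mathrm iy}|^2\lesssim y^{-2}$. Hence $s(\mathrm iy)-\sqrt{\mathrm iy}\to0$ almost surely along $y=2^k$. The atoms determine $s$ up to an affine function, and this condition fixes that function. So the limit is unique, and we call it $\Gamma^0$.

**An a priori bound.** For $r\in[0,1]$, keep each entry of $\mathbf p$ with probability $1-r$ and each entry of $\mathbf p'$ with probability $r$, independently. Let $\Gamma_r$ be the state of the resulting list $\mathbf q$. By Hoeffding's inequality, $\mathbf q$ satisfies (3.3) with overwhelming probability.

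For such a list, the Dyson equation of the matrix in Lemma 3.1 reads
$$
-1/M_j=\sigma^2(q_j^{-1}+\mathsf s+M_j),\qquad\mathsf s=(\zeta+x)/\sigma^2+\sum_jM_j .
$$
When $|\mathsf s|$ is at most a small multiple of $n^{1/3}$, eliminating the $M_j$ gives the analytic relation
$$
\zeta=\Big(\sigma^2-\sum q_j^2\Big)\mathsf s+\Big(\sum q_j^3\Big)\mathsf s^2+O\big(n^{-1/3}(1+|\mathsf s|^3)\big).
$$
Its inverse branch with $\operatorname{Im}\mathsf s>0$ is the solution, by uniqueness. After the matrix is divided by $\sigma^4$, this is a square root edge as in (L2). Since $\mathsf s=O(1)$ at $\zeta=\mathrm i$, we get $s(\mathrm i)\prec1$. As $|s(\mathrm i)|\lesssim n$ always, every moment of $s(\mathrm i)$ is $O(n^\varepsilon)$. The same holds for the state $\Gamma_{r,j}$ in which entry $j$ is always omitted.

**Interpolation.** Let $\mathcal O$ be the span of the observables $f(\Gamma(\zeta_1),\dots,\Gamma(\zeta_l))\,\Pi$. Here $f$ and all its derivatives are bounded, and $\Pi$ is a polynomial in the values $s^{(k)}(\zeta_i)$ and their conjugates. We claim that for $F\in\mathcal O$ and $|q|\le1$,
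$$
\mathbb E[F(\mathcal K_q\Gamma)\mid\Gamma]=F(\Gamma)+q^2F_2(\Gamma)+q^3F_3(\Gamma)+O\big(q^4(1+|s(\mathrm i)|)^{C}\big), \tag{5.4}
$$
where $F_2,F_3\in\mathcal O$ do not depend on $q$.

To see this, expand (3.2) and (5.2) in $q$ on the event that $|qg|\le1/2$ near the points $\zeta_i$. By (5.3) and Markov's inequality, the complement contributes only to the error. The linear term vanishes because $\mathbb Eg=s$. The higher joint cumulants of $g$, its derivatives and their conjugates are constant multiples of divided differences of $s$. So the other coefficients belong to $\mathcal O$.

Since the order of the list is irrelevant,
$$
\frac d{dr}\mathbb EF(\Gamma_r)=\sum_j\pm\,\mathbb E\big[F(\mathcal K_{q_j}\Gamma_{r,j})-F(\Gamma_{r,j})\big].
$$
The sum runs over both lists, with sign $+$ for $\mathbf p'$ and $-$ for $\mathbf p$. Insert (5.4). Applying (5.4) to $F_2$ and $F_3$ shows that $\mathbb EF_k(\Gamma_{r,j})=\mathbb EF_k(\Gamma_r)+O(n^\varepsilon q_j^2)$. By (3.3), the derivative is therefore $O(n^{\varepsilon-1/7})$. This proves convergence of the finite-dimensional distributions.

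Finally, Harnack's inequality gives $\Gamma(\mathrm i)-\Gamma(1+\mathrm i)\asymp\operatorname{Im}s(\mathrm i)$ and $\Gamma(\mathrm i)-\Gamma(2\mathrm i)=\operatorname{Re}s(\mathrm i)+O(\operatorname{Im}s(\mathrm i))$. So finite-dimensional convergence of states implies tightness, and hence convergence in law. ∎

### 5.3. Proof of Proposition 3.2

The main estimate is the following.

**Lemma 5.1.** *Let $y=\operatorname{Im}\zeta$, $Ky\ge1$ and $0<\delta\le1/2$. Let $\Gamma$ be a state on which the $\mathcal K_q$ can be iterated, with $|s(\zeta)|\le K/2$. Then $\Gamma_r=\mathcal K_{q_r}\cdots\mathcal K_{q_1}\Gamma$ satisfies*
$$
\mathbb P\big(|\Gamma_r(\zeta)-\Gamma(\zeta)|+y|s_r(\zeta)-s(\zeta)|>\delta\big)\le CK\|q\|_2/\delta ,
$$
*where $C$ is an absolute constant.*

*Proof.* We may assume $K\|q\|_2\le1$, so that $|q_j|\le y$. Consider one step from a state with $|s(\zeta)|\le K$. By (5.1), (5.2) and the bound $|\arg(1+z)-\operatorname{Im}z|\lesssim|z|^2$, at the point $\zeta$ we have
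$$
\Gamma_{\rm new}-\Gamma=q\operatorname{Im}(g-s)+O\big(q^2(K+|g|)^2\big),
$$
$$
y(s_{\rm new}-s)=-qy(g'-s')+O\big(q^2(K+|g|)^2\big).
$$
By (5.3), $\mathbb E|g|^2\lesssim K^2$. So each increment is a martingale difference of variance $O(q^2K^2)$, plus a term whose absolute value has mean $O(q^2K^2)$.

Stop the chain when $|s(\zeta)|$ first exceeds $K$. The total change of the stopped pair $(\Gamma,ys)$ has $L^1$ norm $O(K\|q\|_2)$. If the chain is stopped, this change exceeds $Ky/2\ge\delta$. Markov's inequality completes the proof. ∎

Let $\Gamma_{n,r}$ be obtained from $\Gamma_{\sigma,\mathbf p}$ by applying the first $r$ entries of $\mathbf q^{(n)}$. We first show that this family is tight in $n$ and $r$.

Choose $r_0$ so that the entries of $\mathbf q^{(n)}$ beyond $r_0$ have small $\ell^2$ norm, uniformly in $n$. By Lemma 3.1(a) we may apply those entries first. By Proposition 3.1 and Lemma 5.1, the result lies in a fixed compact set with probability close to one. By (3.2) and (5.2), the remaining steps, at most $r_0$ in number, map this set into a fixed compact set.

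Now apply Lemma 5.1 to $\Gamma_{n,r}$. For each $\zeta$, we get $\Gamma_{n,r'}(\zeta)-\Gamma_{n,r}(\zeta)\to0$ in probability as $r\to\infty$, uniformly in $n$ and $r'\ge r$. By tightness, the same holds for the distance between the two states.

For fixed $r$, Lemma 3.1(b) gives $\Gamma_{n,r}\xrightarrow{D}\mathcal K_{q_r}\cdots\mathcal K_{q_1}\Gamma^0$. These limit laws therefore form a Cauchy sequence, and the limits in $n$ and $r$ may be exchanged. ∎

### 5.4. Proof of Proposition 3.3

Replace the entries of $X$ by those of $X^G$ one at a time, and call the intermediate matrices *hybrids*. Put $\eta_0=n^{-0.49}$ and $\Lambda=n^{1/25}$.

**Lemma 5.2.** *There are deterministic $r_i>0$ with $\sum_ir_i(1+r_i)\lesssim n^{0.98}$ and the following property. Fix $\zeta\in\mathbb H$ and put $z=E_*+\gamma_nn^{-2/3}\zeta$. For every hybrid $Y$, simultaneously for all symmetric $D$ with $\|D\|\le\eta_0/4$, the resolvent $G=(Y+D-z)^{-1}$ satisfies*
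$$
\operatorname{Im}G_{ii}\prec r_i,\qquad|G_{ij}|\prec\sqrt{(1+r_i)(1+r_j)} .
$$

*Proof.* Let $H^\circ$ be $Y-P$ with its diagonal replaced by independent centered normals of variances $S_{ii}$. Let $R$ and $G^\circ$ be the resolvents of $H^\circ$ and $P+H^\circ$ at $z_0=E_n+\mathrm i\eta_0$.

By Lemma 4.1(c) and (L1), $B^{-1/2}(R+\mathbf u)B^{-1/2}=w_0+\mathcal E$. Here $\mathcal E$ is the sum of a matrix of norm $O(n^{1/3}\eta_0)$ and a matrix whose entries in an eigenbasis of $Q$ are $O_\prec(n^{1/3-3/8})$.

The normal matrix $Q_0=Q(I+w_0Q)^{-1}$ satisfies $\|Q_0\|\lesssim1/|w_0|$ and $\|Q_0\|_1\lesssim\Lambda$, because $\operatorname{Im}w_0\asymp|w_0|$. Bounding the second part of $\mathcal E$ in Hilbert–Schmidt norm gives
$$
\big\||Q_0|^{1/2}\mathcal E|Q_0|^{1/2}\big\|\prec\sqrt{\eta_0}+\Lambda n^{-1/24}.
$$
This is a negative power of $n$. The resolvent identity gives
$$
G^\circ=R-RB^{-1/2}(I+Q_0\mathcal E)^{-1}Q_0B^{-1/2}R .
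$$
Put $\rho_i=n^{1/3}|Q_0|_{ii}$. By (L1),
$$
\big\||Q_0|^{1/2}B^{-1/2}Re_i\big\|^2\prec\rho_i+\Lambda n^{-5/12}\le\rho_i+\sqrt{\eta_0}.
$$
It follows that $\operatorname{Im}G^\circ_{ii}\prec\rho_i+\sqrt{\eta_0}$ and $|G^\circ_{ij}|\prec\sqrt{(1+\rho_i)(1+\rho_j)}$.

A perturbation of norm at most $\eta_0/2$ at most doubles $\|G^\circ e_i\|=(\operatorname{Im}G^\circ_{ii}/\eta_0)^{1/2}$. It changes $G^\circ_{ij}$ by at most $(\operatorname{Im}G^\circ_{ii}\operatorname{Im}G^\circ_{jj})^{1/2}$. So both bounds persist when we restore the diagonal, add $D$, and move $\operatorname{Re}z_0$ to $\operatorname{Re}z$.

Lowering the imaginary part to $\operatorname{Im}z$ multiplies $\operatorname{Im}G_{ii}$ by at most $\eta_0/\operatorname{Im}z$. Put $r_i=n^{2/3}\eta_0(\rho_i+\sqrt{\eta_0})$. By the resolvent identity and the Cauchy–Schwarz inequality, this step changes $G_{ij}$ by $O_\prec(\sqrt{r_ir_j})$.

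Finally, $\rho_i\lesssim\eta_0^{-1/2}$ and $\sum\rho_i\lesssim n^{1/3}\Lambda$. Hence $\sum r_i(1+r_i)\lesssim n^{5/3}\eta_0^{3/2}\Lambda\le n^{0.98}$. ∎

Let $F(Y)=f(\Gamma_Y(\zeta_1),\dots,\Gamma_Y(\zeta_l))$, where $f$ is smooth with bounded derivatives. For $k\ge1$, the $k$-th derivative of $\Gamma_Y(\zeta)$ in the entry $Y_{ij}$ is the imaginary part of a sum of products of $k$ resolvent entries. In each product, the indices $i$ and $j$ occur $k$ times each. Since $|\operatorname{Im}G_{ab}|\prec\sqrt{r_ar_b}$, Lemma 5.2 gives
$$
\partial_{ij}^kF\prec\Big(\frac{r_i}{1+r_i}+\frac{r_j}{1+r_j}\Big)\big((1+r_i)(1+r_j)\big)^{k/2}.
$$
This holds along the whole segment in Taylor's formula. On the exceptional events the derivatives are polynomially bounded.

We use $k=4$ off the diagonal and $k=2$ on it. The lower moments match, so
$$
|\mathbb EF(X)-\mathbb EF(X^G)|\lesssim n^\varepsilon\sum_ir_i(1+r_i)\Big(\frac1{n^2}\sum_j(1+r_j)^2+\frac1n\Big)\lesssim n^{\varepsilon-0.02}.
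$$
As at the end of Section 5.2, finite-dimensional convergence suffices. ∎

### 5.5. Proof of Proposition 3.4

We work on an event of overwhelming probability, and keep $\Lambda=n^{1/25}$.

**The bulk.** Let $q_j^0=h/(\omega_n-\lambda_j(\tilde H))$. Lemmas 4.1(b) and 4.2 give
$$
\sum q_j^0=x_*-\operatorname{Tr}Q+O_\prec(n^{-1/3}),\quad\sum(q_j^0)^2=\sigma^2+O_\prec(n^{-1/6}),\quad\sum(q_j^0)^3=1+O_\prec(n^{-1/2}). \tag{5.5}
$$
We have $P=(I+T\mathbf u)^{-1}T$ and $\|T\|_1\lesssim n^{1/3}\Lambda$. Let $T_2$ be the part of $T$ on the eigenvalues of modulus below a small constant, and put $P_2=T_2(I+\mathbf uT_2)^{-1}$. Then $P_2$ is symmetric, $\|P_2\|\le c_1$ and $\|P_2\|_1\lesssim n^{1/3}\Lambda$. Moreover,
$$
P-P_2=(I+T\mathbf u)^{-1}(T-T_2)(I+\mathbf uT_2)^{-1}
$$
has rank $O(n^{1/3}\Lambda)$.

Let $\mathcal J=\{j:|\lambda_j(\tilde X)|\le\omega_n-2c_1\}$. Apply Lidskii's inequality when adding $P_2$, and interlacing when adding $P-P_2$. This gives
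$$
\sum_{j\in\mathcal J}\hat q_j^{\,k}-\sum_j(q_j^0)^k=O\big(n^{(1-k)/3}\Lambda\big),\qquad k=2,3. \tag{5.6}
$$
So the list $(\hat q_j)_{j\in\mathcal J}$ satisfies (3.3).

**The spikes.** For bounded $w\in\mathbb C$, write $B^{-1/2}(\tilde R(\omega_n+hw)+\mathbf u)B^{-1/2}=w+\mathcal E(w)$. By Lemma 4.2, the entries of $\mathcal E(w)$ in an eigenbasis of $Q$ are $O_\prec(n^{-1/6})$. Hence $\mathcal D(w)=\operatorname{sign}(Q)|Q|^{1/2}\mathcal E(w)|Q|^{1/2}$ has trace and Hilbert–Schmidt norm $O_\prec(\Lambda n^{-1/6})$. Also,
$$
\frac{\det(\tilde X-\omega_n-hw)}{\det(\tilde H-\omega_n-hw)}=\det(I+P\tilde R)=\det(I-P\mathbf u)\det\big(I+wQ+\mathcal D(w)\big).
$$
This does not vanish at $w=0$, so the $\hat q_j$ are finite. Divide by the value at $0$ and apply (A.1). With $D_q$ as in Appendix A, we obtain, locally uniformly,
$$
\frac{\prod_j(1+w\hat q_j)}{\prod_j(1+wq_j^0)}=e^{w\operatorname{Tr}Q}\big(D_q(w)+o(1)\big).
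$$
By (5.6), the factors with $j\in\mathcal J$ and the denominator together equal $\exp\big(w\sum_{\mathcal J}\hat q_j-w\sum q_j^0+o(1)\big)$. Lemma A.1 now shows that $(\hat q_j)_{j\notin\mathcal J}\to q$ in $\ell^2$, and that $\sum_j\hat q_j=\sum q_j^0+\operatorname{Tr}Q+o(1)$. By (5.5), this sum is $x_*+o(1)$.

**The label.** For positive definite $Y$, the number of positive eigenvalues of $P-Y^{-1}$ equals the number of eigenvalues of $Y^{1/2}PY^{1/2}$ above $1$. At $Y=\mathbf u$ this number is $k_*$. At $Y=-\tilde R(\omega_n)$ it is $\#\{j:\hat q_j<0\}$. On the segment between them,
$$
\det(I-PY)=\det(I-P\mathbf u)\det(I+r\mathcal D(0))\ne0,\qquad0\le r\le1 .
$$
So the two numbers agree. ∎

## 6. Proof of results from Section 3.2

### 6.1. Proof of Lemma 3.2

Apply Lemma 4.1 to $S_{ij}=V(i/n,j/n)/n$. The equations (2.4) extend $\mathbf u$ and $\mathbf b$ to equicontinuous functions on $[0,1]$, and a subsequential limit solves (2.1). Uniqueness follows as in (4.1).

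Now let $S$ be the sampled matrix, $\mathbf u^\circ=(u(U_i))$ and $\mathbf b^\circ=(b(U_i))$. By Hoeffding's inequality, $(\mathbf u^\circ,\mathbf b^\circ,E)$ solves (2.4) up to $O_\prec(n^{-1/2})$ in $\ell^\infty$. Write the second equation as $\mathbf b/\mathbf u^2=S\mathbf b$, and put $\mathcal L=(\mathbf u^\circ)^{-2}-S$. The linearization is
$$
(\delta u,\delta b,\delta E)\mapsto\big(-\mathcal L\delta u-\delta E,\ \ \mathcal L\delta b-2\mathbf b^\circ(\mathbf u^\circ)^{-3}\delta u,\ \ \langle\delta b\rangle\big).
$$

Up to $O_\prec(n^{-1/2})$, the matrix $\mathcal L$ equals $\operatorname{diag}(S\mathbf b^\circ/\mathbf b^\circ)-S$. This symmetric matrix sends $\mathbf b^\circ f$ to $\big(\sum_jS_{ij}\mathbf b_j^\circ(f_i-f_j)\big)_i$, which is minus a Markov generator with all rates of order $1/n$. So its kernel is spanned by $\mathbf b^\circ$. By Doeblin's argument, it has an $\ell^\infty$-bounded inverse on the orthogonal complement.

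The linearization therefore has a bounded inverse. Solvability of the first equation fixes $\delta E$. Solvability of the second fixes the $\mathbf b^\circ$-component of $\delta u$, since $\langle(\mathbf b^\circ/\mathbf u^\circ)^3\rangle\asymp1$. The third fixes that of $\delta b$. The inverse function theorem gives an exact positive solution within $O_\prec(n^{-1/2})$. By uniqueness it is $(\mathbf u,\mathbf b,E_n)$.

Pairing the first equation of (2.4) with $\mathbf b^\circ$ gives
$$
E_n-E=\frac1{n^2}\sum_{i,j}b(U_i)\big(V(U_i,U_j)u(U_j)-(Vu)(U_i)\big)+O_\prec(n^{-1}).
$$
Since $u\,Vb=\psi$, the Hoeffding decomposition of this sum is $n^{-1/2}L_n+O_p(n^{-1})$. ∎

### 6.2. Proof of Proposition 3.5

By uniform convergence, $\mathsf K(x,y)=\sum\tau_a\phi_a(x)\phi_a(y)$ everywhere. The determinant identities below follow by truncating this series and passing to the limit in trace norm.

Let $\Phi(x)=(|\chi_a|^{1/2}\phi_a(x))_a\in\ell^2$ and $Y_i=\operatorname{sign}(\chi)\Phi(U_i)\Phi(U_i)^\top$. Then $\mathbb EY_i=\operatorname{diag}(\chi)$. Put $f_w=1-w\psi/(\gamma n^{1/3})$. By Lemma 3.2,
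$$
\mathbf u_i-wB_{ii}=u(U_i)\big(f_w(U_i)+e_i(w)\big),
$$
where $e_i$ is affine in $w$ with coefficients $O_\prec(n^{-1/2})$. Sylvester's identity gives
$$
\det\big(I-P(\mathbf u-wB)\big)=\prod_a(1-\theta_a)\cdot\det\big(I+wQ^\circ+\mathcal D(w)\big), \tag{6.1}
$$
where
$$
Q^\circ=\frac{\mathbb E[\psi(U_1)Y_1]}{\gamma n^{1/3}},\qquad
\mathcal D(w)=-\frac1n\sum_i\Big(f_w(U_i)Y_i-\mathbb E[f_w(U_i)Y_i]\Big)-\frac1n\sum_ie_i(w)Y_i .
$$

The trace and the Hilbert–Schmidt norm of the first sum have second moment $O(n^{-1}\int|\Phi|^4)$, which is $o(1)$ by (3.4). The second sum has trace norm $O_p(n^{\varepsilon-1/2}\|\chi\|_1)=o_p(1)$. These bounds are locally uniform in $w$, since $\mathcal D$ is affine. In particular, $I-P\mathbf u$ is invertible with probability tending to one.

We have $\|Q^\circ\|_2\lesssim n^{-1/3}\|\chi\|_2$, and $Q^\circ=n^{-1/3}\operatorname{diag}(\chi)$ if $\psi$ is constant. In both cases of the proposition, $\det_2(I+wQ^\circ)\to D_q(w)$. Dividing (6.1) by its value at $0$ and using (A.1), we get
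$$
\det(I+wQ)=e^{w\operatorname{Tr}Q^\circ}\big(D_q(w)+o_p(1)\big).
$$
Lemma A.1 gives the $\ell^2$ convergence and $\operatorname{Tr}Q=\operatorname{Tr}Q^\circ+o_p(1)$, which is the stated formula.

By (6.1), $Q$ has the same nonzero eigenvalues as
$$
(I+\mathcal D(0))^{-1}\frac1n\sum_i\frac{B_{ii}}{u(U_i)}Y_i .
$$
The sum of their moduli is at most the trace norm of this operator. Hence $\|Q\|_1=O_p(n^{-1/3}\|\chi\|_1)=O_p(\log n)$.

Finally, let $\sqrt n\,\mathsf K$ act on $L^2(\nu_r)$, where
$$
\nu_r=(1-r)\,dx+\frac rn\sum_i\frac{\mathbf u_i}{u(U_i)}\delta_{U_i},\qquad0\le r\le1 .
$$
Its nonzero eigenvalues are real and continuous in $r$. None equals $1$, because the Fredholm determinant of $I-\sqrt n\,\mathsf K$ is $\prod(1-\theta_a)\det(I+r\mathcal D(0))\ne0$. The number of eigenvalues above $1$ is $k_n$ at $r=0$ and $k_*$ at $r=1$. ∎

### 6.3. Proof of Lemma 3.3

By (2.1), $u$ is Lipschitz, and hence so is $\mathsf K$.

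**Eigenfunctions.** A unit vector in the span of $\{\phi_a:|\tau_a|\ge\lambda\}$ has the form $\mathsf Kf$ with $\|f\|_{L^2}\le1/\lambda$. It is therefore $O(1/\lambda)$-Lipschitz. Since its $L^2$ norm is one, its supremum is $O(\lambda^{-1/3})$. By duality,
$$
\sup_x\sum_{|\tau_a|\ge\lambda}\phi_a(x)^2\lesssim\lambda^{-2/3}.
$$
Integrating in $\lambda$ proves the uniform convergence. With $l_a=\min(1,|\theta_a|)$, it also gives
$$
\sup_x\sum_al_a\phi_a(x)^2\lesssim n^{1/3},\qquad\sum_al_a\lesssim n^{1/3}. \tag{6.2}
$$

**Eigenvalues.** Order the $\tau_a$ by modulus. We use a classical argument; compare [30]. Approximate $\mathsf K$ by its projection, in the variable $x$, on the functions $\cos\pi jx$ with $j<k$. Integration by parts gives
$$
\sum_{a>k}\tau_a^2\le\frac2{(\pi k)^2}\sum_{j\ge k}\int\Big(\int\partial_x\mathsf K(x,y)\sin\pi jx\,dx\Big)^2dy=o(k^{-2}).
$$
Hence $\tau_k=o(k^{-3/2})$.

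**Choice of sizes.** Let $M\le n<2M$. The indices with $\theta_a\notin[1/2,2]$ have $|\chi_a|\lesssim l_a$. They contribute $O(n^{1/3})$ to both $\sum|\chi_a|$ and $\sum\chi_a^2/l_a$.

The other indices satisfy $n_a:=\tau_a^{-2}\in[M/4,8M]$ and $|\chi_a|\lesssim M/|n-n_a|$. At most $\epsilon_MM^{1/3}$ indices have $n_a$ in this range, where $\epsilon_M\to0$. Discard every $n$ within $M^{2/3}$ of one of these $n_a$. This removes a fraction $O(\epsilon_M)$ of the sizes. Summing over the remaining sizes and over these indices,
$$
\frac1M\sum_n\sum_a\chi_a^2\lesssim\epsilon_MM^{2/3},\qquad\frac1M\sum_n\sum_a|\chi_a|\lesssim\epsilon_MM^{1/3}\log M .
$$
By Markov's inequality, after we discard a further fraction $O(\sqrt{\epsilon_M})$, the full sums satisfy
$$
\sum_a\chi_a^2/l_a=o(n^{2/3}),\qquad\|\chi\|_1\lesssim n^{1/3}\log n .
$$
Let $\mathcal M$ be the set of surviving sizes as $M$ runs over the powers of two. It has density one, and the first two conditions of (3.4) hold along it. For the third, the Cauchy–Schwarz inequality and (6.2) give
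$$
\int\Big(\sum_a|\chi_a|\phi_a^2\Big)^2\le\Big(\sup_x\sum_al_a\phi_a(x)^2\Big)\sum_a\frac{\chi_a^2}{l_a}=o(n).\qquad∎
$$

### 6.4. Proof of Proposition 3.6

**The lower side.** Order $q$ by modulus, so that $|q_r|\lesssim1/r$. For large $y$, apply the first $r=\lceil y^{5/4}\rceil$ entries to $\Gamma^0$. The total shift is $O(\log y)$. Apart from the shift, each step changes $s$ by at most $1/y$ at height $y$, by (5.2). Hence $s_r(\mathrm iy)=\sqrt{\mathrm iy}+O_p(y^{1/4})$.

The remaining entries have $\ell^2$ norm $O(y^{-5/8})$. Lemma 5.1 with $K=4\sqrt y$ now shows that $\Gamma^q$ satisfies $s(\mathrm iy)/\sqrt{\mathrm iy}\to1$ in probability. On the other hand,
$$
\operatorname{Re}s(\mathrm iy)-\operatorname{Re}s(\mathrm i)\le\sum_{\alpha_i<0}\frac{|\alpha_i|}{1+\alpha_i^2},\qquad y\ge1. \tag{6.3}
$$
So this sum is almost surely infinite, and the atoms are unbounded below. The same holds if one entry of $q$ is deleted.

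**The upper side.** Let $q_*$ be a negative entry of $q$, and let $\Gamma'$ be the limit state with $q_*$ deleted. By Lemma 3.1 and Proposition 3.2, $\mathcal K_{q_*}\Gamma'$ has the law of $\Gamma^q$. Each real solution $z$ of $g(z)=1/|q_*|$ gives it an atom at $z+|q_*|$.

The function $g$ takes every real value between consecutive atoms of $\Gamma'$. If $\Gamma'$ has a largest atom, then $g$ increases from $-\infty$ to $+\infty$ to the right of it, because the sum in (6.3) diverges.

Fix $x\in\mathbb R$. It follows that $\mathcal K_{q_*}\Gamma'$ has an atom above $x$, unless all atoms of $\Gamma'$ lie below $x$ and $g(x)\ge1/|q_*|$. In that case $\operatorname{Re}g(x+\mathrm i)\ge g(x)\ge1/|q_*|$.

The law of $\mathcal K_{q_*}\Gamma'$ does not depend on $q_*$. So by (5.2) and (5.3), $g(x+\mathrm i)$ is tight uniformly in $q_*$. Let $q_*\to0$ through the negative entries of $q$. We conclude that $\Gamma^q$ almost surely has an atom above $x$. ∎

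## Appendix A. Regularized Determinants

For a trace class operator $Y$, we have $\det(I+Y)=e^{\operatorname{Tr}Y}\det_2(I+Y)$. By [32, Theorem 9.2],
$$
|{\det}_2(I+Y)-{\det}_2(I+Y')|\le\|Y-Y'\|_2\exp\big(C(1+\|Y\|_2+\|Y'\|_2)^2\big). \tag{A.1}
$$
For a real sequence $q\in\ell^2$, put
$$
D_q(w)={\det}_2\big(I+w\operatorname{diag}(q)\big)=\prod_a(1+wq_a)e^{-wq_a}.
$$

**Lemma A.1.** *Let $q^{(n)}$ be finitely supported real sequences and let $c_n\in\mathbb R$. Suppose that $e^{-c_nw}\prod_a(1+wq_a^{(n)})\to D_q(w)$ locally uniformly on $\mathbb C$. Then $\sum_aq_a^{(n)}-c_n\to0$, and after reordering $q^{(n)}\to q$ in $\ell^2$.*

*Proof.* Compare the first two Taylor coefficients of the logarithms at $w=0$. This gives the first claim, and also $\|q^{(n)}\|_2\to\|q\|_2$. By Hurwitz's theorem the zeros converge with multiplicity, so we can reorder $q^{(n)}$ to converge coordinatewise to $q$. Coordinatewise convergence and convergence of the norms imply convergence in $\ell^2$. ∎
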